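\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof that $3$-colorable $P_5$-free graphs are $k$-mixing for $k\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reconfiguration graph $\mathcal{R}_k(G)$ has a vertex for each proper $k$-coloring of a graph $G$, and its edges correspond to changing the color of a single vertex. Lei, Ma, Miao, Shi and Wang proved that $\mathcal{R}_k(G)$ is connected whenever $G$ is $3$-chromatic and $P_5$-free and $k\geq4$. Their proof depends on a structure theorem for $(P_5,\text{gem})$-free graphs and on a recoloring theorem for $(P_5,C_5,\overline{P_5})$-free graphs.

We give a short proof that uses no external result. We fix a $3$-coloring of a smallest counterexample and show that every $k$-coloring omits two colors on one of its three classes. These two colors are enough to recolor the whole graph. We also give a brief verification of the same authors' examples, which show that connectivity can fail for chromatic number $t\geq4$ and $t+1\leq k\leq\binom{t}{2}$.

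\medskip
\noindent\textbf{Keywords:} recoloring; $P_5$-free graphs; $k$-mixing; nested neighborhoods
\end{abstract}

\section{Introduction}

A reconfiguration problem asks whether one solution of a combinatorial problem can be reached from another by small changes; see the surveys \cite{Heuvel,Nishimura}. This paper concerns vertex colorings of finite simple graphs. A \emph{$k$-coloring} of $G$ assigns colors from $\{1,\ldots,k\}$ to the vertices so that adjacent vertices get different colors. The \emph{reconfiguration graph} $\mathcal{R}_k(G)$ is defined on the set of $k$-colorings of $G$, two of them being adjacent when they disagree on just one vertex. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_\ell$ for the path on $\ell$ vertices and $2K_2$ for the disjoint union of two edges.

Bonamy and Bousquet \cite{BB} showed that $\mathcal{R}_k(G)$ is connected if $G$ is $P_4$-free and $k$ exceeds the chromatic number of $G$. For $P_6$-free graphs this fails already in the bipartite case \cite{BB,CHJ}. For $P_5$-free graphs the answer depends on the chromatic number. Bonamy et al.\ \cite{BJLPP} proved connectivity for bipartite $P_5$-free graphs and all $k\geq3$, whereas Feghali and Merkel \cite{FM} found a $7$-chromatic $P_5$-free graph $G$ with $\mathcal{R}_8(G)$ disconnected. They asked what happens for chromatic numbers from $3$ to $6$. Lei, Ma, Miao, Shi and Wang answered this with the following two theorems.

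\begin{thm}[\cite{LMMSW}]\label{main1}
Let $k\geq4$. Every $3$-colorable $P_5$-free graph $G$ has a connected reconfiguration graph $\mathcal{R}_k(G)$.
\end{thm}

\begin{thm}[\cite{LMMSW}]\label{main2}
Let $t\geq4$ and $t+1\leq k\leq\binom{t}{2}$. Then $\mathcal{R}_k(G)$ is disconnected for some $P_5$-free graph $G$ of chromatic number $t$.
\end{thm}

Most of the work in \cite{LMMSW} goes into Theorem~\ref{main1}, and we know of no other proof of it. The argument there excludes induced gems from a smallest counterexample. It then excludes $C_5$ by going through the eleven families in the structure theorem of Chudnovsky, Karthick, Maceli and Maffray \cite{CKMM}, excludes $\overline{P_5}$ by another case analysis, and ends by applying a theorem of Feghali and Fiala \cite{FF}. Belavadi, Cameron and Hildred \cite{BCH} gave a direct proof for the smaller class of $3$-chromatic $2K_2$-free graphs, with a linear bound on the diameter of $\mathcal{R}_k(G)$. For recent work on $(2K_2,K_4)$-free graphs, see \cite{EH1,EH2}.

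We give a short, self-contained proof of Theorem~\ref{main1}. Fix a $3$-coloring with classes $V_1,V_2,V_3$. Any $k$-coloring that omits two colors on some $V_i$ is easily recolored to the fixed one. We show that in a smallest counterexample, with $V_1$ chosen as large as possible, either
\begin{itemize}
\item some edge has both ends adjacent to all vertices of some $V_i$, or
\item no independent set meets all of $V_1,V_2,V_3$.
\end{itemize}
In both cases \emph{every} $k$-coloring omits two colors on some $V_i$, in the second case by the pigeonhole principle.

This dichotomy is the new ingredient. The reductions in Lemma~\ref{reduce} are standard (see \cite{CHJ,DFFV} for vertices of small degree) and are also the starting point of \cite{LMMSW}. The choice of a maximal class $V_1$ appears in \cite{BCH}, and the exchange of two colors in Lemma~\ref{two} occurs in the last case of the proof given there. The graphs used for Theorem~\ref{main2} are those of \cite{LMMSW}; we only shorten their verification.

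Section~\ref{prelim} contains notation and two elementary lemmas. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{sec1} and~\ref{sec2}, and Section~\ref{concl} compares the two arguments.

\section{Preliminaries}\label{prelim}

The neighborhood and the degree of a vertex $v$ are denoted by $N(v)$ and $d(v)$, and $u\sim v$ means that $u$ and $v$ are adjacent. A vertex is \emph{complete} to a set $X$ if it is adjacent to every vertex of $X$. We identify a component with its vertex set. Two sets are \emph{nested} if one contains the other. In a $2K_2$-free bipartite graph, any two vertices on the same side have nested neighborhoods, since otherwise they would form an induced $2K_2$ with one private neighbor each.

We call $G$ \emph{$k$-mixing} if $\mathcal{R}_k(G)$ is connected, and we say that $\phi$ can be \emph{transformed} into $\psi$ if the two colorings lie in the same component of $\mathcal{R}_k(G)$. An independent set is always recolored one vertex at a time. A $k$-coloring is \emph{frozen} if every vertex has neighbors of all the other $k-1$ colors; such a coloring is isolated in $\mathcal{R}_k(G)$.

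The first lemma is folklore.

\begin{lem}\label{complete}
Let $G$ be a connected $P_5$-free graph. Let $C$ and $D$ be disjoint nonempty vertex sets that induce connected subgraphs and have no edge between them. Then some vertex is complete to $C$ or to $D$. In particular, connected bipartite $P_5$-free graphs are $2K_2$-free.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_m$, where $m\geq1$, be the inner vertices of a shortest path from $C$ to $D$. Suppose that $x_1$ is not complete to $C$ and $x_m$ is not complete to $D$. As $C$ and $D$ are connected, there are edges $cc'$ in $C$ and $dd'$ in $D$ with $x_1\sim c$, $x_1\not\sim c'$, $x_m\sim d$ and $x_m\not\sim d'$. Then $c'cx_1\cdots x_mdd'$ is an induced path on at least five vertices, a contradiction. For the last assertion, taking $C$ and $D$ to be the two edges of an induced $2K_2$ would produce a triangle.
\end{proof}

\begin{lem}\label{reduce}
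Let $k\geq4$, and let $v$ be a vertex of $G$ such that $d(v)\leq2$ or $N(v)\subseteq N(u)$ for some $u\neq v$. If $G-v$ is $k$-mixing, then so is $G$.
\end{lem}

\begin{proof}
Given $k$-colorings $\phi$ and $\psi$ of $G$, follow a path between their restrictions in $\mathcal{R}_k(G-v)$. Whenever a neighbor $w$ of $v$ is about to receive the current color of $v$, first change the color of $v$. If $d(v)\leq2$, use a color absent from $N(v)\cup\{v\}$. Otherwise use the current color of $u$, which is absent from $N(v)$ and differs from the color that $w$ is about to receive, because $w\sim u$. At the end, give $v$ the color $\psi(v)$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec1}

\subsection{Prerequisites}

All remaining recoloring is done in the following lemma.

\begin{lem}\label{two}
Let $G$ be a $P_5$-free graph with a $3$-coloring $\alpha$, and let $V_j=\alpha^{-1}(j)$ for $j=1,2,3$. Let $k\geq4$. If a $k$-coloring $\phi$ omits two colors on some $V_i$, then $\phi$ can be transformed into $\alpha$.
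\end{lem}

\begin{proof}
Let $p$ and $q$ be the omitted colors. Consider a component of the bipartite graph $G-V_i$, with sides $A$ and $B$. Giving one of its vertices the color $p$ or $q$ creates no conflict outside the component. For a color $r$, let $A_r$ and $B_r$ be the sets of vertices of $A$ and of $B$ with color $r$. An edge between $A_p$ and $B_q$ and an edge between $A_q$ and $B_p$ would form an induced $2K_2$, contrary to Lemma~\ref{complete}. So, by symmetry, we may assume that there is no edge between $A_p$ and $B_q$. Recolor $A_p$ with $q$, then $B$ with $p$, and then $A$ with $q$.

Once this is done in every component, only $p$ and $q$ appear on $G-V_i$. Take two further colors $r$ and $s$. Recolor $V_i$ with $r$, a second class with $s$, and the last class with $p$. It remains to rename the colors, as in \cite{BB}. For $j=1,2,3$ in turn, if a class other than $V_j$ has color $j$, move it to an unused color; then recolor $V_j$ with $j$.
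\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Fix $k\geq4$, and suppose that $G$ is a $3$-colorable $P_5$-free graph that is not $k$-mixing and has as few vertices as possible. Components can be recolored independently, so $G$ is connected. By Lemma~\ref{reduce}, every vertex has degree at least $3$, and
\begin{equation}\label{private}
N(u)\setminus N(v)\neq\emptyset\quad\text{for all distinct vertices $u$ and $v$.}
\end{equation}
Choose a $3$-coloring $\alpha$ of $G$, with classes $V_j=\alpha^{-1}(j)$, so that $|V_1|$ is maximum. Then every vertex of $V_3$ has a neighbor in $V_1$.

\begin{claim}\label{edge}
If $G-V_i$ contains an induced $2K_2$, then some edge has both ends complete to $V_i$.
\end{claim}

\begin{proof}
Write $I=V_i$. By Lemma~\ref{complete}, the two edges of the $2K_2$ lie in different components of $G-I$. By the same lemma, some vertex $x$ is complete to one of these two components, say $C$. Let $K$ be the set of all vertices complete to $C$, so that $x\in K\subseteq I$. We shall use the following fact repeatedly: a vertex with a neighbor in $I$ and a non-neighbor in $K$ lies outside $I\cup C$, and hence has no neighbor in $C$.

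\medskip
\noindent\textbf{Step 1.} $|C|=2$.

Otherwise $C$ has two vertices $c,c'$ in the same class of $\alpha$. Since $C$ is $2K_2$-free, we may assume that $N(c)\cap C\subseteq N(c')\cap C$. By \eqref{private} there is $u\in N(c)\setminus N(c')$, and necessarily $u\in I\setminus K$. Take $y\in N(u)\setminus N(x)$. Then $yucxc'$ is an induced $P_5$, a contradiction.

\medskip
\noindent\textbf{Step 2.} $|K|\geq2$.

Write $C=\{c,c'\}$ and suppose that $K=\{x\}$. As all degrees are at least $3$, there are $u,v\in I\setminus K$ with $u\sim c$ and $v\sim c'$. Then $u\not\sim c'$ and $v\not\sim c$. Take $y\in N(u)\setminus N(x)$. If $y\not\sim v$, then $yucc'v$ is an induced $P_5$. If $y\sim v$, then $vyucx$ is one.

\medskip
\noindent\textbf{Step 3.} $K=I$.

Let $F$ be the set of vertices outside $K$ that have no neighbor in $K$. Since $I\subseteq K\cup F$, it suffices to show that $F$ is empty. Note first that
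\begin{equation}\label{boundary}
\text{if $s\notin F$ has a neighbor $f\in F$, then $s$ is complete to $K$.}
\end{equation}
Indeed, $s\notin K\cup F$, so $s$ has a neighbor $x_1\in K$. As $f\notin K\cup C$, we may assume that $f\not\sim c$. If $s$ had a non-neighbor $x_2\in K$, then $fsx_1cx_2$ would be an induced $P_5$.

Take $z\in K\setminus\{x\}$, $a\in N(x)\setminus N(z)$ and $b\in N(z)\setminus N(x)$. The path $axczb$ is not induced, so $a\sim b$. Hence the two classes of $\alpha$ other than $I$ can be named $A$ and $B$ so that $a\in A$ and $b\in B$. By \eqref{boundary}, neither $a$ nor $b$ has a neighbor in $F$.

Suppose that $F\neq\emptyset$. Since $G$ is connected, there is an edge $sf$ with $s\notin F$ and $f\in F$. By \eqref{boundary}, $s$ is complete to $K$. By the symmetry between $(x,a,A)$ and $(z,b,B)$, we may assume that $s\in A$. Take $f'\in N(f)\setminus N(x)$; then $f'\in F$ by \eqref{boundary}. The only possible chord of the path $fsxab$ is $sb$, and the only possible chord of the path $f'fsxa$ is $f's$. So both are edges. In particular $sff'$ is a triangle, and therefore some $g\in\{f,f'\}$ lies in $B$.

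Finally, take $w\in N(a)\setminus N(s)$. We have $w\notin K$ because $s$ is complete to $K$, and $w\notin F$ because $w\sim a$. Thus $w\notin I$, and so $w\in B$. Now $w,b,g\in B$ and $a,s\in A$, while $w\not\sim s$ and $a\not\sim g$. Hence $wabsg$ is an induced $P_5$, a contradiction.

\medskip
By Step 3, the edge $cc'$ has the required property.
\end{proof}

\begin{claim}\label{transversal}
If $G-V_i$ is $2K_2$-free for every $i$, then no independent set meets all of $V_1,V_2,V_3$.
\end{claim}

\begin{proof}
Read indices modulo $3$. For $v\in V_i$, put
\[
N^+(v)=N(v)\cap V_{i+1},\qquad N^-(v)=N(v)\cap V_{i-1},\qquad d^+(v)=|N^+(v)|.
\]
Let $u$ and $w$ be distinct vertices of the same class. By hypothesis, $N^+(u)$ and $N^+(w)$ are nested, and so are $N^-(u)$ and $N^-(w)$. By \eqref{private}, the two inclusions are strict and go in opposite directions. Consequently $d^+$ is injective on each class, and $N^-(u)\not\subseteq N^-(w)$ implies $d^+(u)<d^+(w)$.

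Now let $v\in V_i$ and $w\in V_{i+1}$ be nonadjacent. Each $u\in N^+(v)$ satisfies $v\in N^-(u)\setminus N^-(w)$, and hence $d^+(u)<d^+(w)$. So $d^+$ maps $N^+(v)$ injectively into $\{0,\ldots,d^+(w)-1\}$, which gives $d^+(v)\leq d^+(w)$. If $w\in V_3$, this inequality is strict, because $d^+$ is positive on $V_3$ and the value $0$ is not taken. Pairwise nonadjacent vertices $v_1\in V_1$, $v_2\in V_2$ and $v_3\in V_3$ would therefore satisfy
\[
d^+(v_1)\leq d^+(v_2)<d^+(v_3)\leq d^+(v_1),
\]
which is impossible.
\end{proof}

Let $\phi$ be any $k$-coloring of $G$. If some $G-V_i$ contains an induced $2K_2$, then $\phi$ omits on $V_i$ the two colors of the edge given by Claim~\ref{edge}. Otherwise, by Claim~\ref{transversal}, each of the $k\geq4$ colors is omitted on at least one of the three classes, so two colors are omitted on the same class. In either case Lemma~\ref{two} transforms $\phi$ into $\alpha$. Thus $G$ is $k$-mixing, and this contradiction proves Theorem~\ref{main1}.\qed

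\section{Proof of Theorem~\ref{main2}}\label{sec2}

We describe the construction of \cite{LMMSW} in terms of an auxiliary graph. Since $t+1\leq k\leq\binom{t}{2}$, there is a simple graph $H$ with $t$ vertices and $k$ edges that has a Hamilton cycle. The vertices of $G$ are the pairs $(v,e)$, where $e$ is an edge of $H$ and $v$ is an end of $e$. Two pairs are adjacent when they differ in both coordinates.

The first coordinate gives a $t$-coloring of $G$. Orient the Hamilton cycle and pair each vertex with the edge leaving it. These pairs form a clique of size $t$, so $G$ has chromatic number $t$.

The second coordinate gives a $k$-coloring of $G$. It is frozen: given $(v,e)$ and an edge $f\neq e$, some end $w$ of $f$ differs from $v$, and $(w,f)$ is a neighbor of $(v,e)$. As $G$ has more than one $k$-coloring, $\mathcal{R}_k(G)$ is disconnected.

Since $P_5$ contains an induced $2K_2$, it remains to show that $G$ is $2K_2$-free. Suppose that edges $p_1p_3$ and $p_2p_4$ form an induced $2K_2$. In the cyclic order $p_1,p_2,p_3,p_4$, consecutive pairs agree in one coordinate and opposite pairs agree in neither, so the shared coordinate alternates. The four pairs are therefore $(v,e)$, $(w,e)$, $(w,f)$ and $(v,f)$, with $v\neq w$ and $e\neq f$. Then $e$ and $f$ are parallel edges of $H$, a contradiction.\qed

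\section{Conclusion}\label{concl}

The number $\binom{t}{2}$ plays the same role in both proofs. In Section~\ref{sec2}, each of the $k$ colors meets exactly two classes of the $t$-coloring, and different colors meet different pairs of classes. This is possible only when $k\leq\binom{t}{2}$. In Section~\ref{sec1} we have $k>\binom{3}{2}$, and two colors are forced into the same pair of classes. Lei et al.\ \cite{LMMSW} ask whether disconnected examples exist for $t\geq4$ and $k>\binom{t}{2}$. Our argument does not settle this question, since both claims of Section~\ref{sec1} use the fact that there are only three classes.

\end{document}
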